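# Adaptive Neural Quantum States with Minimal Memory and Guaranteed Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enlarging the hidden state of a recurrent neural network (RNN) wave function during training has been found to lower both cost and variational energy. The growth schedule is set by hand, however, and nothing ensures that the ground state is reached. Here we give an Adaptive scheme with a proof of convergence. For any local stoquastic Hamiltonian, in any dimension and with no assumption on the gap, it returns an RNN whose energy is certified to lie within $\varepsilon$ of the ground-state energy. It never uses more hidden states than any autoregressive model needs to reproduce the same imaginary-time state to a specified inverse-polynomial relative accuracy. Its runtime is polynomial in the system size, $1/\varepsilon$ and the largest such number of states. We prove that this number is quasi-polynomial for the critical Ising ring, polynomial for weakly coupled chains and infinite-range models, and at most two for the cluster chain in a sign-free basis. All results are analytical.

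## I. Introduction

Neural-network quantum states (NQS) [1] have become a standard variational tool in many-body physics. RNN wave functions [2] are a popular choice because they are normalized and can be sampled exactly. Their capacity is set by the hidden state, which carries information about the spins generated so far.

McNaughton and Hibat-Allah [3] proposed doubling the hidden dimension during training while keeping the learned weights. On the critical transverse-field Ising model (TFIM) with 100 spins, their Adaptive RNN matched a Static one in about a third of the time. It also reached lower energies on three other benchmarks. Their evidence is numerical, and they leave open how best to decide when to grow and when to stop. Later optimizers and architectures have improved accuracy and speed [4–6], also without a guarantee.

Theory has so far treated representation and training separately. The memory that an autoregressive model needs has been related to correlations in the target state [7–9]. Yet enough memory does not ensure success: Qian and Wang [9] find that RNNs of width 256 fail to learn a single long-range bond that requires one bit. They ask when training finds a representation that exists. Convergence theorems for variational Monte Carlo reach only stationary points [10, 11], while global rates concern iterations in the full Hilbert space and depend on the gap [12]. Other rigorous methods require a gapped chain [13] or a guiding state supplied in advance [14].

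In this paper, we replace the fixed schedule by a rule that adds a hidden state only when a spin configuration shows it to be necessary. We prove that this rule reaches the ground-state energy of every local stoquastic Hamiltonian, that it uses minimal memory in the sense of Theorem 1, and that its runtime is polynomial in the memory required along the way. We know of no published NQS training scheme with these guarantees.

Several ingredients come from earlier work. Growing an automaton from counterexamples is due to Angluin [15], and we process counterexamples as Rivest and Schapire do [16]. Trained networks guide projector Monte Carlo in Refs. [17, 18], and time-dependent guides appear in controlled sequential Monte Carlo [19]. Revisiting earlier estimates until a bounded number of corrections is exhausted is a known device in planning [20]. Our contribution is to combine these ideas so that fitting errors neither amplify nor consume memory, and to bound the memory for specific models.

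We first describe the networks and the scheme. We then prove the main theorem and apply it to the one-dimensional TFIM, weakly coupled chains, the long-range TFIM and the cluster state. Technical proofs are in the appendices.

## II. Methods

### A. Recurrent Neural Networks

We read $N$ spins $\sigma\in\{0,1\}^N$ in a fixed order. After $n$ spins, a *finite-state RNN* is in a state $x_n$ from a finite set $R_n$, with $|R_0|=1$. It is defined by transitions $t$ and real weights $w$:

$$x_n=t(x_{n-1},\sigma_n),\qquad \ln\phi(\sigma)=c+\sum_{n=1}^N w(x_{n-1},\sigma_n).\tag{1}$$

After normalization, $\phi$ is exactly a positive RNN wave function [2] with a vanilla cell, site-dependent parameters and hidden dimension $d_{\rm h}=2\max_n|R_n|$ (App. A).

We consider Hamiltonians

$$H=-\sum_{a=1}^M K_a,\qquad (K_a\psi)(\sigma)=k_a(\sigma)\,\psi(\sigma\oplus m_a).\tag{2}$$

Each $K_a$ is real symmetric, and $k_a$ depends on at most $q$ spins, with $q$ fixed. We require $k_a\ge0$ whenever the flip pattern $m_a$ is nonzero. Any sum of $q$-spin terms with nonpositive off-diagonal elements has this form. No lattice geometry is assumed.

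Let $E_0$ be the ground-state energy and $\Lambda=\sum_a\max|k_a|$. For a target error $0<\varepsilon\le1\le\Lambda$, we set

$$\tau=\frac{\varepsilon}{12\Lambda^2},\quad L=\Big\lceil\frac{2N}{\tau\varepsilon}\Big\rceil,\quad T=2ML,\quad \delta=\frac{\varepsilon}{24\Lambda},\quad \beta=\frac{\delta}{2T},\quad \eta=\frac{\beta}{18N}.\tag{3}$$

A *sweep* applies $1+\tau K_1,\dots,1+\tau K_M$ and then the same factors in reverse order. Let $G_1,\dots,G_T$ be the factors in $L$ sweeps. They have nonnegative entries and define a discrete imaginary-time trajectory

$$\psi_0\equiv1,\qquad \psi_j=G_j\psi_{j-1},\qquad u_j=\ln\psi_j .$$

**Lemma 1.** *If $|\ln\phi-u_T|\le\delta$ everywhere, the variational energy of $\phi$ is at most $E_0+\varepsilon$.*

The proof is in App. B.

To measure the memory that $\psi_j$ requires, we compare two prefixes $x,x'\in\{0,1\}^n$ over all suffixes $y$:

$$D_j(x,x')=\max_y\,[u_j(xy)-u_j(x'y)]-\min_y\,[u_j(xy)-u_j(x'y)].$$

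Let $d_{j,n}$ be the largest number of prefixes of length $n$ whose pairwise distances exceed $4\eta$, and let

$$d_*=\max_{j,n}d_{j,n}.$$

This is an approximate count of the causal states of Ref. [21]. The next lemma is the corresponding version of the memory bound in Ref. [9].

**Lemma 2.** *Let $\Psi>0$ be any autoregressive wave function with $|\ln\Psi-u_j-\mathrm{const}|\le\eta$ everywhere. Then its memory after $n$ spins takes at least $d_{j,n}$ values.*

*Proof.* If $x$ and $x'$ lead to the same memory value, then $\ln\Psi(xy)-\ln\Psi(x'y)$ does not depend on $y$. Hence $D_j(x,x')\le4\eta$. ∎

### B. Adaptive Recurrent Neural Networks

We train a sequence $\phi_1,\dots,\phi_T$ of finite-state RNNs, with $\phi_0\equiv1$. Fitting $\phi_j$ to $G_j\phi_{j-1}$ would force it either to spend memory on the errors of $\phi_{j-1}$ or to risk amplifying them. We therefore fit $\phi_j$ to $\psi_j$ itself and reuse the earlier RNNs as Monte Carlo guides. The scheme has three components.

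**Testing.** The residual of step $j$ is

$$\rho_j(\sigma)=\ln(G_j\phi_{j-1})(\sigma)-\ln\phi_j(\sigma).$$

**Lemma 3.** *Suppose $\phi_{j-1}$ and $\phi_j$ have at most $d$ states per site and polynomially bounded weights. A deterministic test, of cost $d^3\,\mathrm{poly}(N,1/\beta)$, either certifies $|\rho_j|\le2\beta$ everywhere or returns a $\sigma$ with $|\rho_j(\sigma)|>\beta$.*

The proof is in App. C. In the first case we say that $\phi_j$ *passes*.

**Reusing earlier RNNs.**

**Lemma 4.** *Suppose $\phi_1,\dots,\phi_l$ pass. Then $|\ln\phi_l-u_l|\le\delta$ everywhere. Moreover, for any $\sigma$, both $u_l(\sigma)$ and $u_{l+1}(\sigma)$ can be estimated within $\eta$, with failure probability $p'$, from $O(\eta^{-2}\ln(2/p'))$ random walks of length $l$.*

*Proof.* Start at $\sigma^{(l)}=\sigma$. For $i=l,\dots,1$, move from $\sigma^{(i)}$ to $\sigma^{(i-1)}=\sigma'$ with probability

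$$\frac{G_i(\sigma^{(i)},\sigma')\,\phi_{i-1}(\sigma')}{(G_i\phi_{i-1})(\sigma^{(i)})}.$$

Each move has at most two outcomes. The ratio $\psi_i/\phi_i$ at $\sigma^{(i)}$ equals $e^{\rho_i(\sigma^{(i)})}$ times the conditional mean of $\psi_{i-1}/\phi_{i-1}$ at $\sigma^{(i-1)}$. Iterating gives

$$\psi_l(\sigma)=\phi_l(\sigma)\;\mathbb E\exp\sum_{i=1}^l\rho_i(\sigma^{(i)}).\tag{4}$$

The exponent is at most $2\beta T=\delta$ in modulus, which proves the first claim. Hoeffding's inequality gives the estimate of $u_l$. Finally, $\psi_{l+1}(\sigma)$ is a nonnegative combination of at most two values of $\psi_l$. ∎

Eq. (4) is exact, so the errors of the guides affect only the variance. We write $\tilde u_j(\sigma)$ for the estimate, which is computed once and stored, and we set $\tilde u_0=0$.

**Growing.** The states of $\phi_j$ are prefixes, $R_n\subset\{0,1\}^n$. With each site we also keep a set $Y_n$ of test suffixes, initially empty. Write $\mathbf 0$ for the all-zero suffix. We say that $y$ *separates* $x$ from $x'$ if

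$$\Big|[\tilde u_j(xy)-\tilde u_j(x\mathbf 0)]-[\tilde u_j(x'y)-\tilde u_j(x'\mathbf 0)]\Big|>8\eta .$$

To build $\phi_j$, we go through $n=1,\dots,N$. For each $x\in R_{n-1}$ and $s\in\{0,1\}$, we choose $t(x,s)\in R_n$ that no suffix in $Y_n$ separates from $xs$. If there is no such state, we add $xs$ to $R_n$ and set $t(x,s)=xs$. States and test suffixes are never removed. The set $R_N$ has a single element $x_N$, and the weights are

$$w(x,s)=\tilde u_j(xs\mathbf 0)-\tilde u_j(t(x,s)\mathbf 0),\qquad c=\tilde u_j(x_N).$$

A *counterexample* to $\phi_j$ is a configuration with $|\ln\phi_j(\sigma)-\tilde u_j(\sigma)|>8N\eta$. Let $x_0,\dots,x_N$ be the states that it visits, and define

$$z_n=\tilde u_j(x_n\sigma_{>n})+\sum_{i\le n}w(x_{i-1},\sigma_i).$$

Then $z_0=\tilde u_j(\sigma)$ and $z_N=\ln\phi_j(\sigma)$, so $|z_{n-1}-z_n|>8\eta$ for some $n$. By the definition of $w$, this says exactly that $\sigma_{>n}$ separates $x_{n-1}\sigma_n$ from $x_n$. To *refine* $\phi_j$, we add this suffix to $Y_n$ and update the transitions by the rule above.

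**Lemma 5.** *If all stored values satisfy $|\tilde u_j-u_j|\le\eta$, then $|R_n|\le d_{j,n}$ at all times, and $\phi_j$ is refined at most $2Nd_*^2$ times.*

*Proof.* Any two states in $R_n$ are separated by some suffix. Replacing four estimates by their true values changes the tested quantity by at most $4\eta$, so the two states have $D_j>4\eta$. This proves the first claim. Each refinement permanently separates a pair $(xs,x')$, with $x\in R_{n-1}$ and $x'\in R_n$, that $Y_n$ did not separate before. There are at most $2Nd_*^2$ such pairs. ∎

**The scheme.** Start with $j=1$ and repeat the following until $j=T+1$.

1. If $\phi_j$ does not yet exist, build it with empty test sets. It then has one state per site.
2. Test $\phi_j$. If it passes, increase $j$ by one and return to step 1.
3. Otherwise the test returns a configuration $\sigma$. Let $m$ be the flip pattern of $G_j$.
   - If $\sigma$ is a counterexample to $\phi_j$, refine $\phi_j$.
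   - Else, if $\sigma$ or $\sigma\oplus m$ is a counterexample to $\phi_{j-1}$, refine $\phi_{j-1}$ and decrease $j$ by one.
   - Else report failure.

The output is $\phi_T$. The scheme needs no prior knowledge of $d_*$, the gap or any symmetry.

## III. Results

**Theorem 1.** *Let $H$ be any Hamiltonian of the form (2), and let $0<p<1$.*

*(a) Whatever the Monte Carlo outcomes, any RNN returned by the scheme has energy $E$ with $E_0\le E\le E_0+\varepsilon$.*

*(b) With probability at least $1-p$, the scheme returns an RNN after*

$$d_*^{\,5}\;\mathrm{poly}\big(N,M,\Lambda,1/\varepsilon,\ln(1/p)\big)$$

*arithmetic operations.*

*(c) On the same event, each $\phi_j$ has at most $d_{j,n}$ states after $n$ spins. No autoregressive model that reproduces $\psi_j$ to accuracy $\eta$, as in Lemma 2, has fewer.*

*Proof.* Whenever the scheme is at step $j$, the networks $\phi_1,\dots,\phi_{j-1}$ have passed and have not changed since. Indeed, refining $\phi_{j-1}$ affects only $\rho_{j-1}$ and $\rho_j$, and both are tested again. At termination all $T$ networks pass, so Lemmas 4 and 1 give (a).

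The same invariant lets us apply Lemma 4 whenever a value of $\tilde u_j$ or $\tilde u_{j-1}$ is requested. We give the $i$th request failure probability $p/(2i^2)$, conditional on the past. With probability at least $1-p$, every estimate is then within $\eta$ of its true value. Assume this event. Lemmas 5 and 2 give (c).

Next we show that failure is never reported. Suppose none of the three candidates in step 3 is a counterexample. Then $\ln\phi_j$ is within $9N\eta$ of $u_j$ at $\sigma$, and $\ln\phi_{j-1}$ is within $9N\eta$ of $u_{j-1}$ at $\sigma$ and $\sigma\oplus m$. Since $\psi_j=G_j\psi_{j-1}$ and $G_j$ has nonnegative entries, this gives $|\rho_j(\sigma)|\le18N\eta=\beta$. That contradicts Lemma 3.

Every failed test therefore causes a refinement, and Lemma 5 allows at most $2NTd_*^2$ refinements in total. Each lowers $j$ by at most one, so there are at most $T+4NTd_*^2$ tests. App. C adds up the costs and completes (b). ∎

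The energy $E$ can be computed exactly (App. A). Part (a) therefore also gives a rigorous lower bound on $E_0$, which a small energy variance does not. In part (c), the competing model is held to accuracy $\eta$, whereas our output is certified to accuracy $\delta=36NT\eta$. Minimality holds up to this polynomial slack in accuracy.

The runtime must depend on more than the ground state. A classical Ising Hamiltonian has a ground state with one hidden state, but finding its energy is NP-hard.

The theorem also covers any trajectory that a Static RNN with fading memory can represent, however wide that RNN is. Suppose each $\psi_j$ is reproduced to accuracy $\eta/2$ by a model whose log-conditionals change by at most $B\lambda^\ell$ when spins more than $\ell$ sites back are changed. Prefixes that share their last $\ell$ spins then have $D_j\le2\eta+B\lambda^\ell/(1-\lambda)$. Thus $d_*\le2^\ell$ with $\ell=O(\ln(1/\eta))$, and the runtime is polynomial for fixed $B$ and $\lambda<1$.

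Table I collects our unconditional bounds. In each model, the transverse-field terms are listed first and in site order.

| Model | Bound on $d_*$ | Runtime |
|---|---|---|
| TFIM ring, $\Gamma\ge1$, including the critical point | $\exp O(\ln^5(N/\varepsilon))$ | quasi-polynomial |
| Weakly coupled chains | $2/\eta$ | polynomial |
| Infinite-range $q$-spin model, any $\Gamma$ | $(N+1)^{2q+1}$ | polynomial |
| Cluster chain, sign-free basis | $2$ | polynomial |

*Table I. Memory and runtime of the Adaptive scheme.*

### A. One-dimensional Transverse-field Ising Model

We begin with

$$H=-\sum_{i=1}^N Z_iZ_{i+1}-\Gamma\sum_{i=1}^N X_i .$$

This is the main benchmark of Ref. [3], here with periodic rather than open boundaries.

**Proposition 1.** *For fixed $\Gamma\ge1$, $d_*\le\exp O(\ln^5(N/\varepsilon))$.*

The proof is in App. D. At $\Gamma=1$ the gap closes and correlations decay as a power law, yet the scheme provably reaches any inverse-polynomial total energy error in quasi-polynomial time. The solvability of the model is used only in the analysis.

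### B. Weakly Coupled Chains

Our next family allows disorder and frustration and need not be solvable. With $Z_S=\prod_{i\in S}Z_i$ and $|S|\le q$, let

$$H=-\sum_i\Gamma_iX_i-\sum_SJ_SZ_S .$$

**Proposition 2.** *If all $\Gamma_i\ge1$ and $\sum_{S\ni l}|J_S|\,e^{\operatorname{diam}S}\le1/180$ for every site $l$, then $d_*\le2/\eta$.*

The proof is in App. E.

### C. Long-Range Transverse-field Ising Model

Now take $H=-\Gamma\sum_iX_i-J\sum_{|S|=q}Z_S$ with $\Gamma\ge0$ and the sets $S$ in lexicographic order. For $q=2$ this is the long-range benchmark of Ref. [3] at exponent $\alpha=0$. For $q\ge3$ it has a first-order transition with an exponentially small gap [22].

**Proposition 3.** *For all $\Gamma$ and $J$, $d_*\le(N+1)^{2q+1}$.*

*Proof.* The flip factors commute with each other, and so do the diagonal factors. Each completed layer of either kind is therefore invariant under all permutations of the sites. An unfinished flip layer is invariant under permutations within two intervals.

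An unfinished diagonal layer is an initial or final segment of the lexicographic order, ending at some set $S_0$. The elements of $S_0$ and the gaps between them divide the sites into at most $2q+1$ cells. Permutations within cells preserve the comparison of any set with $S_0$, and hence preserve the segment.

In every case, two prefixes with the same number of ones in each cell have $D_j=0$. ∎

### D. 1D Cluster State

**Proposition 4.** *Let $H$ consist of mutually commuting $X$-strings and $Z$-strings, in the form (2). If at most $\nu$ of the $Z$-strings cross any cut, then $d_*\le2^\nu$.*

*Proof.* Each $X$-string fixes $\psi_0$ and commutes with all factors, so its steps only rescale the state. Thus $u_j$ is a constant plus a linear combination of the $Z$-strings. Prefixes with the same partial parity on every crossing string have $D_j=0$. ∎

For even $N$, apply Hadamard gates at sites $2,4,\dots,N-2$ to the cluster Hamiltonian of Ref. [3]. It becomes a sum of commuting $X$-strings and $Z$-strings. The latter are $Z_1Z_2,\ Z_2Z_3Z_4,\ \dots,\ Z_{N-2}Z_{N-1}Z_N$, so $\nu=1$. The scheme therefore reaches any accuracy with $d_{\rm h}\le4$. This rotation removes the sign structure, so the problem is easier than the one tested in Refs. [3, 4].

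No rotation is needed for

$$H=-Z_uZ_v-X_uX_v-\sum_{i\ne u,v}X_i .$$

Its ground state has $\sigma_v=\sigma_u$ and is otherwise uniform. Ref. [9] reports that gated RNNs stop learning this constraint when $|u-v|$ exceeds about 32. Here $\nu=1$, and our scheme succeeds in polynomial time with two states at every distance.

## IV. Conclusion

We have given a rule for growing and stopping an RNN wave function that provably reaches the ground-state energy of any local stoquastic Hamiltonian with minimal memory. This turns the observed benefit of adaptive training into a theorem, for a different growth rule. It also gives a sufficient condition for efficient training: the imaginary-time trajectory has a small finite-state representation.

The result has clear limits. The polynomial in Theorem 1 has high degree, we report no simulations, and we claim no gain in wall-clock time over Refs. [3–6]. The quantity $d_*$ counts values of the memory, so a real-valued hidden vector may be exponentially more compact. It also demands relative accuracy on every configuration, which is more than a good energy requires. Theorem 1 applies to the two-dimensional Heisenberg model after the Marshall rotation, to the open critical chain and to the long-range model at $\alpha=0.1$, but we have not proved subexponential bounds on $d_*$ for them.

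Two extensions would matter most. One is to Hamiltonians with a sign problem, for which Eq. (4) is no longer a positive average. The other is to continuous hidden states at a cost polynomial in their dimension, which would need new versions of Lemmas 3 and 5.

## Appendix A: Network Form

Set $\mathcal Z_N=1$ and define backwards

$$\mathcal Z_{n-1}(x)=\sum_s e^{2w(x,s)}\mathcal Z_n(t(x,s)),\qquad P_n(s|x)=\frac{e^{2w(x,s)}\mathcal Z_n(t(x,s))}{\mathcal Z_{n-1}(x)} .$$

The product of these conditionals telescopes to $\phi^2/\|\phi\|^2$.

We use the standard encoding of an automaton by a network [23]. Let $h_n$ be the one-hot vector of the pair $(x_{n-2},\sigma_{n-1})$. Then $h_2$ encodes $\sigma_1$, and for $n\ge3$,

$$h_n(x,s)=\mathrm{ReLU}\Big(\sum_{t(x',s')=x}h_{n-1}(x',s')+[\sigma_{n-1}=s]-1\Big).$$

This is a vanilla cell. Since $h_n$ is one-hot and determines $x_{n-1}$, a Softmax layer outputs $P_n(\cdot|x_{n-1})$ exactly. The first conditional is supplied by a bias.

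Each $\langle\phi|K_a|\phi\rangle$ is a transfer-matrix sum over the pair of states visited by $\sigma$ and $\sigma\oplus m_a$, together with the $q$ arguments of $k_a$. The energy is therefore computable in polynomial time.

## Appendix B: Proof of Lemma 1

The sweep operator $F$ is symmetric, positive semidefinite and entrywise nonnegative. Expanding the product and using $\tau\Lambda\le1/12$ gives

$$\|F-(1-2\tau H)\|\le e^{2\tau\Lambda}-1-2\tau\Lambda\le4\tau^2\Lambda^2 .$$

Its largest eigenvalue $\lambda$ thus satisfies $1-2\tau E_0-4\tau^2\Lambda^2\le\lambda\le2$. It has a nonnegative unit eigenvector, whose overlap with $\psi_0$ is at least 1.

The moments $\mathcal M_k=2^{-N}\langle\psi_0|F^k|\psi_0\rangle$ are log-convex, with $\mathcal M_0=1$ and $\mathcal M_k\ge2^{-N}\lambda^k$. The mean of $F$ in $\psi_T=F^L\psi_0$ is therefore

$$\frac{\mathcal M_{2L+1}}{\mathcal M_{2L}}\ge\mathcal M_{2L}^{1/2L}\ge\lambda\,2^{-N/2L}\ge\lambda-\frac NL .$$

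It follows that

$$E(\psi_T)-E_0\le4\tau\Lambda^2+\frac{N}{2\tau L}\le\frac\varepsilon3+\frac\varepsilon4 .$$

If $|\ln\phi-u_T|\le\delta$, then $\|\phi-\psi_T\|\le2\delta\|\psi_T\|$. The normalized vectors differ by at most $4\delta$, so their energies differ by at most $8\Lambda\delta=\varepsilon/3$. ∎

## Appendix C: Analysis of Time

*Proof of Lemma 3.* For the test only, round the weights and the constant of both networks to multiples of $\beta/(4N+4)$. Each $\ln\phi$ changes by at most $\beta/8$, so $\rho_j$ changes by at most $\beta/4$.

The rounded residual is determined by the $q$ arguments of $k_a$ and the two numbers

$$\ln\phi_{j-1}(\sigma)-\ln\phi_j(\sigma),\qquad \ln\phi_{j-1}(\sigma\oplus m)-\ln\phi_j(\sigma).$$

Read $\sigma$ from left to right. Record the three current states, the arguments of $k_a$ seen so far and the partial sums of these two numbers. There are at most $2^qd^3\,\mathrm{poly}(N,1/\beta)$ possible records per site. We list the reachable ones site by site and keep one prefix for each.

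If some final record has a rounded residual above $3\beta/2$ in modulus, we return its configuration, for which $|\rho_j|>\beta$. Otherwise $|\rho_j|\le7\beta/4$ everywhere. ∎

*Total cost.* Each step changes $\max|u_j|$ by at most $2\tau\max|k_a|$. Hence $|u_j|\le4\tau\Lambda L$, and the weights are polynomially bounded. The $O(NTd_*^2)$ tests then cost $d_*^5$ times a polynomial.

For each $j$ and $n$, the growth rule involves at most $3d_*$ prefixes and $2d_*^2+1$ suffixes. This requires $O(NTd_*^3)$ estimates and, with stored comparisons, $O(NTd_*^4)$ comparisons. Locating the suffix in a counterexample takes $O(N)$ more estimates per refinement. Each estimate has polynomial cost by Lemma 4, since $\ln d_*\le N$. This proves Theorem 1(b).

## Appendix D: Proof of Proposition 1

Each sweep consists of a flip layer, two bond layers and a flip layer. Put $\gamma=\tau\Gamma$, so that $\gamma N\le1/12$.

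### 1. Dual Ising model

Bond $a$ joins sites $a$ and $a+1$. The amplitude $\psi_j$ depends only on the even set $S$ of bonds with unequal spins. We claim that $f(S)=\psi_j(S)/\psi_j(\varnothing)$ equals the correlation $\langle\mu_S\rangle$ of a planar ferromagnetic Ising model. Its edges have weights $1+\kappa\mu\mu'$, and its boundary spins $\mu_1,\dots,\mu_N$ are in cyclic order.

Initially $f\equiv1$, which corresponds to tying all $\mu_a$ to a central spin. A bond step multiplies $f(S)$ by $\kappa_0=(1-\tau)/(1+\tau)$ if $a\in S$. This attaches a new boundary spin to $\mu_a$ with $\kappa=\kappa_0$. A flip step at site $a+1$ replaces $f(S)$ by a multiple of $f(S)+\gamma f(S\triangle\{a,a+1\})$. This adds an edge between $\mu_a$ and $\mu_{a+1}$ with $\kappa=\gamma$. The claim follows by induction.

We use two classical facts about such models.

- **Griffiths inequalities [24].** $\langle\mu_S\rangle\ge0$ and $\langle\mu_S\mu_{S'}\rangle\ge\langle\mu_S\rangle\langle\mu_{S'}\rangle$.
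- **Pfaffian formula [25].** Let $C_{ab}=\langle\mu_a\mu_b\rangle$, and let $A$ be antisymmetric with $A_{ab}=C_{ab}$ for $a<b$. Then $f(S)=\operatorname{Pf}A_S$ for even sets $S$ of boundary spins.

Let $g=\min_{a,b}C_{ab}$. The off-diagonal entries of $A_S^{-1}$ are $\pm f(S\setminus\{a,b\})/f(S)$. By the Griffiths inequality they are at most $1/C_{ab}$ in modulus, so

$$\|A_S^{-1}\|\le N/g\quad\text{for every even }S.\tag{D1}$$

### 2. Lower bound on $g$

We show that $1/g=O(N/\varepsilon)$ at every step. Consider a complete flip layer, and put $e_i=\mu_i\mu_{i+1}$. Expand $\prod_i(1+\gamma e_i)$ and drop the terms of second and higher order, which are nonnegative by the Griffiths inequality. This gives

$$C'_{ab}\ge C_{ab}+\gamma e^{-\gamma N}\sum_i\xi_i,\qquad \xi_i=\langle\mu_a\mu_be_i\rangle-C_{ab}\langle e_i\rangle\ge0 .$$

Follow one of the two arcs from $a$ to $b$, and write $P_i=C_{ai}$ and $Q_i=C_{ib}$. The Pfaffian formula gives $\xi_i=P_iQ_{i+1}-P_{i+1}Q_i$. Hence $\theta_i=Q_i/P_i$ is nondecreasing and runs from $C_{ab}$ to $1/C_{ab}$. We have three expressions for $\xi_i$:

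$$\xi_i=Q_iQ_{i+1}\Big(\frac1{\theta_i}-\frac1{\theta_{i+1}}\Big)=P_iP_{i+1}(\theta_{i+1}-\theta_i)=Q_iP_{i+1}\Big(\frac{\theta_{i+1}}{\theta_i}-1\Big).$$

Let $\Phi(\theta)=1-1/\theta$ for $\theta\le1$ and $\Phi(\theta)=\theta-1$ for $\theta\ge1$. Use the first expression below 1, the second above 1 and the third for a step that crosses 1. In each case $\xi_i\ge g^2[\Phi(\theta_{i+1})-\Phi(\theta_i)]$. Summing over both arcs gives

$$\sum_i\xi_i\ge4g^2(1/C_{ab}-1).$$

The resulting lower bound on $C'_{ab}$ increases with $C_{ab}\ge g$. Since $\Gamma\ge1$, we obtain $g'\ge g+4\tau e^{-\tau N}g(1-g)$, and therefore

$$1/g'\le e^{-4\tau+(4N+16)\tau^2}/g+4\tau .$$

A bond layer multiplies $1/g$ by at most $\kappa_0^{-2}\le e^{4\tau+4\tau^2}$. In any run of consecutive layers, bond layers outnumber flip layers by at most two. Also $LN\tau^2=O(1)$, because $\Lambda\ge2N$. Thus $1/g=O(1+\tau L)=O(N/\varepsilon)$ after complete layers. An unfinished flip layer decreases no correlation, and an unfinished bond layer costs at most a factor $\kappa_0^{-2}$.

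### 3. Low rank across a cut

Fix $m$ and $0<\zeta<1/2$, and let $B=(A_{ab})_{a\le m<b}$. We construct a matrix $U$ with $r=O(\ln N\,\ln(1/\zeta))$ orthonormal columns such that

$$\|B-UU^{\mathsf T}B\|\le N\zeta .\tag{D2}$$

An unfinished bond layer only rescales rows and columns by factors at most 1 that are constant on two intervals. It adds one breakpoint to the construction below, so we omit it.

Fix the central spin to $+1$. The graph then consists of $N$ identical columns. The transfer matrix between neighboring columns is $\mathcal T_1$ on the arc covered by an unfinished flip layer and $\mathcal T_0$ elsewhere. Both are positive semidefinite because the couplings are ferromagnetic. One edge multiplies the partition function $\mathcal Z$ by a factor in $[1,1+\gamma]$, so $\operatorname{Tr}\mathcal T_i^N\le2\mathcal Z$ for $i=0,1$.

Split $[1,m]$ into at most three intervals $[a_0,a_1]$, on each of which the transfer matrix is a fixed $\mathcal T$. For $a_0<a<a_1$, the correlation $C_{ab}$ is the value at $z=a$ of

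$$\mathcal C_b(z)=\operatorname{Tr}\big(\mathcal T^{z-a_0}\,\mu\,\mathcal T^{a_1-z}\,W_b\big)/\mathcal Z .$$

Here $\mu$ is the diagonal matrix of the boundary spin, and $W_b$ contains the other transfer matrices and one more factor $\mu$. This function is analytic for $a_0<\operatorname{Re}z<a_1$. Hölder's inequality for Schatten norms bounds it by 2 there.

Divide the interior integers into $O(\ln N)$ intervals, each no longer than its distance to $a_0$ and $a_1$. On each interval, Cauchy's estimate shows that the Taylor polynomial of degree $k$ at the midpoint has error at most $3^{-k}$. Endpoints are kept as separate coordinates. Every column of $B$ is therefore entrywise within $\zeta$ of a fixed space of piecewise polynomials of dimension $O(\ln N\ln(1/\zeta))$. An orthonormal basis $U$ of this space satisfies (D2).

### 4. Counting prefixes

Label a prefix $x$ of length $n$ by $(\sigma_1,\sigma_n,m)$. If it contains an even number of domain walls, take $m=n-1$. Otherwise let $m+1$ be its last wall. There are at most $4N$ labels.

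For a fixed label, the walls of $xy$ split into an even set $I\subset[1,m]$ determined by $x$ and a set $J\subset[m+1,N]$ determined by $y$. The Schur complement formula gives

$$f(I\cup J)=\operatorname{Pf}A_I\;\operatorname{Pf}\Sigma_x,\qquad \Sigma_x=A_J+B_{IJ}^{\mathsf T}A_I^{-1}B_{IJ}.$$

Since $\Sigma_x^{-1}$ is a block of $A_{I\cup J}^{-1}$, its norm is at most $N/g$.

Put $V=U^{\mathsf T}B$ and $\Omega_x=U_I^{\mathsf T}A_I^{-1}U_I$. The latter is an $r\times r$ matrix of norm at most $N/g$. Using $\|B\|\le N$, (D1) and (D2),

$$\|\Sigma_x-A_J-V_J^{\mathsf T}\Omega_xV_J\|\le2N^3\zeta/g .$$

Suppose $x$ and $x'$ have the same label and $\|\Omega_x-\Omega_{x'}\|\le\zeta$. Then $\|\Sigma_x-\Sigma_{x'}\|\le5N^3\zeta/g$ for every $y$. Apply

$$\det(\Sigma^{-1}\Sigma')\le\big(1+\|\Sigma^{-1}\|\,\|\Sigma'-\Sigma\|\big)^N$$

in both directions, and use $\operatorname{Pf}^2=\det$. This gives $D_j(x,x')\le5N^5\zeta/g^2$, which is below $4\eta$ for $\zeta=\eta g^2/(2N^5)$.

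Rounding the entries of $\Omega_x$ to a grid of spacing $\zeta/r$ now yields

$$d_*\le4N\,\big(2+2Nr/(g\zeta)\big)^{r^2}.$$

Both $1/g$ and $1/\zeta$ are polynomial in $N/\varepsilon$, so $r=O(\ln^2(N/\varepsilon))$. The proposition follows. ∎

## Appendix E: Proof of Proposition 2

We use a weighted norm in the manner of Kirkwood and Thomas [26]. For $u=\sum_S\hat u_SZ_S$, define

$$\|u\|_l=\sum_{S\ni l}|\hat u_S|e^{\operatorname{diam}S},\qquad \|u\|_{il}=\sum_{S\ni i,l}|\hat u_S|e^{\operatorname{diam}S}.$$

We show that $\|u_j\|_l\le1/60$ for all $j$ and $l$.

A flip step at site $i$ has $\gamma=\tau\Gamma_i\le1/12$. It adds $h(v)=\ln(1+\gamma e^v)$ to $u$, where $v=-2\sum_{S\ni i}\hat u_SZ_S$. The linear Taylor coefficient of $h$ is $\gamma/(1+\gamma)$, so the linear term lowers $\|u\|_l$ by at least $\frac{24}{13}\gamma\|u\|_{il}$.

Since $|h|\le4\gamma$ on the unit disc, every Taylor coefficient is at most $4\gamma$ in modulus. Diameters are subadditive for sets that all contain $i$, so

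$$\|v^k\|_l\le k\,(2\|u\|_i)^{k-1}\cdot2\|u\|_{il}.$$

If $\|u\|_i\le1/60$, the nonlinear terms therefore add at most $48\gamma\|u\|_i\|u\|_{il}\le\frac45\gamma\|u\|_{il}$. A flip step thus increases no $\|u\|_l$, and it multiplies $\|u\|_i$ by at most $1-\tau$.

A diagonal step adds $\operatorname{artanh}(\tau J_S)Z_S$ and a constant. The two diagonal layers of a sweep together raise $\|u\|_l$ by at most $2.02\,\tau/180$. If all norms are at most $1/90$ when a sweep starts, they stay below $1/60$ during it and are again at most $1/90$ at its end. The claim follows from $u_0=0$.

Now let two prefixes of length $n$ share their last $\ell$ spins. Only sets that meet both $[1,n-\ell]$ and $[n+1,N]$ contribute to $D_j$, each by at most $4|\hat u_S|$. Grouping these sets by their largest element $l$ gives

$$D_j\le4\sum_{l>n}\|u_j\|_l\,e^{-(l-n+\ell)}\le4e^{-\ell}.$$

Taking $\ell=\lceil\ln(1/\eta)\rceil$ yields $d_*\le2^\ell\le2/\eta$. ∎
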